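\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\tors}{\mathrm{tors}}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title[Squarefree orders of reductions of elliptic curves]{Squarefree orders of reductions of elliptic curves over the rationals}
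\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over the rationals. The primes $p$ for which $\#E(\F_p)$ is squarefree are conjectured to have an explicit density $C(E)$. We determine when this constant vanishes: $C(E)=0$ if and only if $E$ is isogenous over $\Q$ to a curve whose rational torsion subgroup has order divisible by $4$ or by $9$. For all other curves, $C(E)$ is bounded below by an absolute positive constant. Thus entanglement of division fields never obstructs squarefree orders over $\Q$, although it can obstruct prime orders. The proof is unconditional. It reduces the problem to the rational points on five fiber products of modular curves, of genus at most $3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E/\Q$ be an elliptic curve and $p$ a prime of good reduction. For an integer $n$ prime to $p$, whether $n$ divides $\#E(\F_p)$ depends only on the Frobenius class of $p$ in the division field $\Q(E[n])$. By the Chebotarev density theorem, the primes $p$ such that $\ell^2\nmid\#E(\F_p)$ for every prime $\ell\le y$ therefore have a density. We denote it by $C(E,y)$. It is a non-increasing function of $y$.

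\begin{definition}
The \emph{squarefree constant} of $E$ is $C(E)=\lim_{y\to\infty}C(E,y)$.
\end{definition}

It is conjectured that $C(E)$ is the density of the primes $p$ for which $\#E(\F_p)$ is squarefree. This problem was studied by Cojocaru \cite{Co1,Co2}, who proved an unconditional asymptotic formula for curves with complex multiplication (CM). Gekeler \cite{Ge} studied the corresponding statistics for all curves over finite prime fields, and Akhtari, David, Hahn and Thompson \cite{ADHT} established the conjecture on average.

For a given curve, the conjecture predicts a positive proportion of squarefree orders only when the constant is non-zero. This leads to the following question.

\medskip
\noindent\textbf{Question.} \emph{For which elliptic curves $E/\Q$ is $C(E)=0$?}
\medskip

There is an evident obstruction. If a curve isogenous to $E$ has a rational torsion subgroup of order divisible by $\ell^2$, then $\ell^2\mid\#E(\F_p)$ for all but finitely many $p$. The difficulty is that the fields $\Q(E[\ell^2])$ need not be linearly disjoint. So every $\#E(\F_p)$ might be divisible by one of finitely many squares, with no single square dividing them all. As far as we know, no answer covering all curves over $\Q$ was available.

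The analogous question has been answered for a weaker property and for a stronger one, with opposite outcomes. For cyclicity of $E(\F_p)$, Serre \cite{Se2} showed that the constant vanishes only for the evident reason, namely $\Q(E[2])=\Q$. For primality of $\#E(\F_p)$ there are hidden obstructions. Jones found that the orders of the reductions of $y^2=x^3+9x+18$ are always divisible by $2$ or by $3$, although neither prime divides them all (see \cite{Zy}). Obstructions of this kind have recently been classified by Lee, Mayle and Rakvi \cite{LMR} and studied by Campagna, Jones, Pappalardi and Stevenhagen \cite{CJPS}.

Our main theorem answers the question for squarefree orders.

\begin{theorem}\label{thm:main}
There is an effectively computable absolute constant $c_0>0$ such that, for every elliptic curve $E/\Q$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $C(E)>0$.
\item $C(E)\ge c_0$.
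\item No curve $\Q$-isogenous to $E$ has a rational torsion subgroup of order divisible by $4$ or by $9$.
\end{enumerate}
\end{theorem}

In terms of the reductions themselves, this gives a local-global principle.

\begin{corollary}\label{cor:main}
Let $E/\Q$ be an elliptic curve and $L$ a finite set of primes. Suppose that, for $p$ in a set of density one, $\#E(\F_p)$ is divisible by $\ell^2$ for some $\ell\in L$ depending on $p$. Then there is $\ell\in\{2,3\}$ such that $\ell^2\mid\#E(\F_p)$ for all but finitely many $p$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} does not use an answer to Serre's uniformity question. It is a theorem about the constant $C(E)$, and we do not prove the conjectured asymptotic formula for non-CM curves.
\end{remark}

\begin{remark}
Over general number fields there are hidden obstructions, by the device that Campagna and Stevenhagen \cite{CS} use for cyclicity. Take a non-CM curve satisfying (iii) and three large primes $q_1,q_2,q_3$. Let $F$ be the subfield of $\Q(E[(q_1q_2q_3)^2])$ fixed by the four elements $(\pm I,\pm I,\pm I)$ with an even number of minus signs. Almost every reduction of $E/F$ has order divisible by some $q_i^2$, but no square greater than $1$ divides almost all of these orders.
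\end{remark}

Section \ref{sec:results} states the two theorems behind Theorem \ref{thm:main}, and Section \ref{sec:local} contains the lemmas that concern a single prime. Simultaneous conditions at $2$ and $3$ are treated in Section \ref{sec:fiber} through rational points on fiber products of modular curves, a technique used for composite levels by Morrow \cite{Mo} and by Daniels and Gonz\'alez-Jim\'enez \cite{DGJ}. The proofs are completed in Sections \ref{sec:proofs} and \ref{sec:final}.

\medskip
\noindent\textit{Notation.} Put $G=\Gal(\Qbar/\Q)$, with Haar probability measure $\vol$, and $G_F=\Gal(\Qbar/F)$. We write $K_n=\Q(E[n])$, and $\Delta_E$ for the discriminant of a model of $E$. The representation on the Tate module $T_\ell E$ is $\rho_\ell$, its reduction modulo $\ell$ is $\bar\rho_\ell$, and $\chi_\ell=\det\rho_\ell$ is the cyclotomic character. Isogenies are always defined over $\Q$.

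For $\sigma\in G$ and a prime $q$, the \emph{$q$-part} $\sigma_q$ is the component of $\sigma$ in the Sylow pro-$q$ subgroup of $\overline{\langle\sigma\rangle}$. We say that $\sigma$ is \emph{unipotent modulo $\ell$} if $\bar\rho_\ell(\sigma)$ has characteristic polynomial $(X-1)^2$. This includes the case $\bar\rho_\ell(\sigma)=I$.

\section{Results on combining the conditions at different primes}\label{sec:results}

\begin{definition}
For a prime $\ell$ and $\sigma\in G$, put $N_\ell(\sigma)=\det(I-\rho_\ell(\sigma))\in\Z_\ell$. We define
\[
S_\ell=\{\sigma\in G:\ \ell^2\nmid N_\ell(\sigma)\},\qquad S(y)=\bigcap_{\ell\le y}S_\ell .
\]
\end{definition}

The set $S_\ell$ is a union of cosets of $G_{K_{\ell^2}}$. For a prime $p\ne\ell$ of good reduction we have $N_\ell(\mathrm{Frob}_p)=\#E(\F_p)$. Hence
\[
C(E,y)=\vol S(y),\qquad C(E)=\vol\Big(\bigcap_\ell S_\ell\Big).
\]

The first theorem says that the conditions at $2$ and $3$ cannot exclude each other. The second says that the remaining primes can be added one at a time.

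\begin{theorem}\label{thm:23}
Let $E/\Q$ be a non-CM elliptic curve. If $S_2$ and $S_3$ are non-empty, then so is $S_2\cap S_3$.
\end{theorem}

\begin{theorem}\label{thm:large}
Let $E/\Q$ be a non-CM elliptic curve and $\ell\ge5$ a prime. If $S(\ell-1)$ is non-empty, then so is $S(\ell)$.
\end{theorem}

We collect here the known results that the proofs use.

\begin{theorem}\label{thm:known}
Let $E/\Q$ be an elliptic curve.
\begin{enumerate}[\rm(a)]
\item {\rm(Katz \cite[Theorem 2]{Ka})} If $n\mid\#E(\F_p)$ for a set of primes $p$ of density one, then $n\mid\#E'(\Q)_{\tors}$ for some $E'$ isogenous to $E$.
\item {\rm(Mazur \cite{Ma1})} $\#E(\Q)_{\tors}\in\{1,\dots,10,12,16\}$.
\item {\rm(Mazur, Kenku \cite{Ma2,Ke})} If $E$ has a cyclic $n$-isogeny, then $n\le19$ or $n\in\{21,25,27,37,43,67,163\}$.
\item {\rm(Lombardo--Tronto \cite{LT})} If $E$ is non-CM and $\ell\ge5$, then $\rho_\ell(G)$ contains the scalars $1+\ell\Z_\ell$.
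\item {\rm(Furio--Lombardo \cite[Theorem 1.5]{FL}, after \cite{Se1,Ma2,BPR})} If $E$ is non-CM and $\ell>37$, then $\bar\rho_\ell(G)$ is either $\GL_2(\F_\ell)$ or the full normalizer of a non-split Cartan subgroup.
\item {\rm(Theory of complex multiplication, see \cite{BC})} If $E$ has CM by $\OO=\Z[i]$, then $G_{\Q(i)}$ acts on the torsion of $E$ through a closed subgroup of index at most $4$ in $(\OO\otimes\widehat\Z)^\times$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:inertia}
We also need the standard description of inertia at a prime $\ell\ge5$ (see \cite[\S\S1.12, 5.6]{Se1}). Let $\tau$ be an element of an inertia group at $\ell$ that topologically generates the tame quotient. Then $\chi_\ell(\tau)$ is a primitive root modulo $\ell$, and one of the following holds.
\begin{itemize}
\item $E$ has potentially good reduction at $\ell$. Then there is $e\in\{1,2,3,4,6\}$ such that $\tau$ has order $e$ on $E[n]$ for every $n\ge3$ prime to $\ell$. If $e$ is even, then $\tau^{e/2}$ acts on $E[n]$ as $-I$.
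\item $E$ has potentially multiplicative reduction at $\ell$. Then $\rho_q(\tau)=\pm(I+A_q)$ with $A_q^2=0$ for each prime $q\ne\ell$. The eigenvalues of $\bar\rho_\ell(\tau)$ lie in $\F_\ell$ and have ratio $\chi_\ell(\tau)$.
\end{itemize}
\end{remark}

\section{Isogenies, signs and scalars}\label{sec:local}

The functions $N_\ell$, and hence the sets $S_\ell$ and the constant $C(E)$, depend only on the isogeny class of $E$. We will use the following identity for $2\times2$ matrices:
\begin{equation}\label{eq:det}
\det(B+C)=\det B+\tr(\adj(B)\,C)+\det C .
\end{equation}

Suppose that $E\to E'$ is an isogeny of prime degree $\ell$. Choose a basis $(e_1,e_2)$ of $T_\ell E$ such that $e_1$ reduces to a generator of the kernel. Then
\[
\rho_\ell=\begin{pmatrix}a&b\\ \ell c&d\end{pmatrix}
\]
for functions $a,b,c,d\colon G\to\Z_\ell$. Let $P$ be the subgroup of $G$ on which $a\equiv d\equiv1\pmod\ell$. Its index divides $(\ell-1)^2$. Let $\bar b,\bar c\colon P\to\F_\ell$ be the reductions of $b$ and $c$. A different choice of basis multiplies each of them by a non-zero constant.

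\begin{lemma}\label{lem:isog}
With this notation, the following hold.
\begin{enumerate}[\rm(a)]
\item The maps $\bar b$ and $\bar c$ are homomorphisms. Their kernels consist of the elements acting trivially on $E[\ell]$ and on $E'[\ell]$ respectively. On $P$ we have $N_\ell\equiv-\ell bc\pmod{\ell^2}$.
\item If $\bar b=0$ or $\bar c=0$, then some curve isogenous to $E$ has a cyclic $\ell^2$-isogeny.
\item Let $\ell=3$. Then $\bar c=0$ if and only if $\Delta_{E'}$ is a cube in $\Q$. If $\bar b$ and $\bar c$ are non-zero and proportional, then $\Delta_E\Delta_{E'}$ or $\Delta_E/\Delta_{E'}$ is a cube in $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the basis $(e_1/\ell,e_2)$ of $T_\ell E'$, the Galois action is given by $\left(\begin{smallmatrix}a&\ell b\\ c&d\end{smallmatrix}\right)$. Together with $N_\ell=(1-a)(1-d)-\ell bc$, this gives (a).

If $\bar b=0$, then $\bar\rho_\ell(G)$ has order prime to $\ell$, so $E[\ell]=C_1\oplus C_2$ for two stable lines $C_1,C_2$. The composite $E/C_1\to E\to E/C_2$ is cyclic of degree $\ell^2$. If $\bar c=0$, the same argument applies to $E'$. This proves (b).

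For (c), recall that $\Q(\zeta_3,\sqrt[3]{\Delta_E})$ is the subfield of $K_3$ cut out by the surjection $\GL_2(\F_3)\to\mathfrak S_3$ \cite[\S5.3]{Se1}. So, up to sign, $\bar b$ and $\bar c$ are the Kummer characters of $\Delta_E$ and $\Delta_{E'}$ over the fixed field of $P$. That field contains $\zeta_3$ and has degree dividing $4$, so a rational number which is a cube in it is a cube in $\Q$.
\end{proof}

\begin{lemma}\label{lem:sign}
Suppose that $E$ has no $3$-isogeny. Then there is $z\in G$ with $\rho_3(z)=-I$ that acts trivially on $E[2]$ and on $\Q^{\rm ab}$. If $\chi_3(\sigma)\not\equiv-1\pmod9$, then $\sigma$ or $\sigma z$ lies in $S_3$.
\end{lemma}

\begin{proof}
The group $\bar\rho_3(G)$ is not abelian, since otherwise it would preserve the eigenlines of complex conjugation. Its commutator subgroup lies in $\SL_2(\F_3)$. It cannot have order $3$, since its fixed line would then be stable. So it has even order, and it contains the unique involution $-I$ of $\SL_2(\F_3)$.

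Choose an element of $[G,G]$ mapping to $-I$, and let $z$ be its $2$-part. Then $-\rho_3(z)$ is a pro-$2$ element of the pro-$3$ group $I+3M_2(\Z_3)$, so $\rho_3(z)=-I$. Commutators act on $E[2]$ through a group of order dividing $3$, so $z$ acts trivially there. The last assertion follows from
\[
N_3(\sigma)+N_3(\sigma z)=2(1+\chi_3(\sigma)).\qedhere
\]
\end{proof}

For a prime $\ell\ge5$, put $M_\ell=\prod_{q<\ell}q^2$, the product being over primes. Then $S(\ell-1)$ is a union of cosets of $G_{K_{M_\ell}}$. Since $\#\GL_2(\Z/q^2\Z)=q^5(q-1)^2(q+1)$ is prime to $\ell$ for $q<\ell$, we have
\begin{equation}\label{eq:part}
\gamma_\ell\in G_{K_{M_\ell}}\qquad\text{for every }\gamma\in G.
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $E$ be non-CM and $\ell\ge5$. There is $\gamma\in G_{K_{M_\ell}}$ with $\rho_\ell(\gamma)=(1+\ell)I$. If $\sigma$ is not unipotent modulo $\ell$, then $\sigma\gamma^x\notin S_\ell$ for at most one $x\in\{0,\dots,\ell-1\}$.
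\end{lemma}

\begin{proof}
By Theorem \ref{thm:known}(d), the scalar $1+\ell$ has a preimage in $G$. Let $\gamma$ be its $\ell$-part, and apply \eqref{eq:part}. Put $f(X)=\det(I-X\rho_\ell(\sigma))$. Then
\[
N_\ell(\sigma\gamma^x)\equiv f(1)+\ell xf'(1)\pmod{\ell^2}.
\]
By hypothesis $1$ is not a double root of $f$ modulo $\ell$, so $f(1)$ or $f'(1)$ is a unit.
\end{proof}

\section{Rational points on five fiber products}\label{sec:fiber}

The proof of Theorem \ref{thm:23} will show that a counterexample has an isogeny together with a relation among discriminants. There are five possible combinations, listed in Table \ref{tab}. Each defines a fiber product of modular curves that maps to an elliptic curve of rank $0$. In this section we show that none of them has a non-cuspidal, non-CM rational point.

\begin{proposition}\label{prop:curves}
Let $E/\Q$ be a non-CM elliptic curve.
\begin{enumerate}[\rm(a)]
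\item If $E$ has a cyclic $9$-isogeny, then neither $-\Delta_E$ nor $-3\Delta_E$ is a square.
\item If $E$ has a $2$-isogeny and a $3$-isogeny $E\to E'$, then neither $\Delta_E\Delta_{E'}$ nor $\Delta_E/\Delta_{E'}$ is a cube.
\item If $E$ has a $2$-isogeny $E\to E''$ and a cyclic $9$-isogeny, then $-3\Delta_E\Delta_{E''}$ is not a square.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) and (c), let $E\to E'$ be the $3$-isogeny through which the $9$-isogeny factors. A quadratic twist or a change of model multiplies a discriminant by a sixth power. So we may assume that the kernel of $E\to E'$ is generated by the point $(0,0)$ on
\[
E\colon\ y^2+a_1xy+a_3y=x^3 .
\]
With $D=a_1^3-27a_3$, we have
\[
\Delta_E=a_3^3D,\qquad \Delta_{E'}=a_3D^3,\qquad j_E=\frac{a_1^3(a_1^3-24a_3)^3}{a_3^3D}.
\]
In (a) and (c), $E'[3]$ is a sum of two stable lines, so $a_3$ is a cube by Lemma \ref{lem:isog}(c).

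In (b) and (c), the $x$-coordinate of the point of order $2$ is a non-zero root of $4x^3+(a_1x+a_3)^2$. It therefore equals $-r^2$ for some $r\in\Q^\times$, and we choose the sign of $r$ so that $a_3-a_1r^2=2r^3$. After rescaling by $r$, the root is $-1$ and
\begin{equation}\label{eq:six}
a_1=s,\qquad a_3=s+2,\qquad D=(s+3)^2(s-6)
\end{equation}
for some $s\in\Q$. Modulo squares, $\Delta_{E''}$ is the derivative of the monic cubic $x^3+(a_1x+a_3)^2/4$ at this root, which is $s+3$.

We now take the five curves in order of genus. The rational points of the elliptic curves that appear are given in Table \ref{tab}.

\medskip
\noindent$\bullet$ \emph{Genus $1$.} For (a), rescale so that $a_3=1$. Then $\Delta_E=a_1^3-27$.

If $\Delta_E=-w^2$, then $(-a_1,w)$ lies on $Y^2=X^3+27$. This forces $w=0$, which is impossible.

If $\Delta_E=-3w^2$, then $(-a_1/3,w/3)$ lies on $Y^2=X^3+1$. As $w\ne0$, we get $a_1\in\{0,-6\}$. The corresponding $j$-invariants are $0$ and $-12288000$, which are CM. This proves (a).

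If $\Delta_E\Delta_{E'}$ is a cube, then so is $a_3D$. For $t=D/(27a_3)$, the number
\[
t^2+t=a_3D\Big(\frac{a_1}{9a_3}\Big)^3
\]
is then a cube, and we obtain a point on $Y^2+Y=X^3$ with $Y=t$. Hence $t\in\{0,-1\}$. So $D=0$ or $j_E=0$, and both are excluded.

\medskip
\noindent$\bullet$ \emph{Genus $2$.} Suppose in (b) that $\Delta_E/\Delta_{E'}$ is a cube. Then $a_3/D$ is a cube, so by \eqref{eq:six} there is $x\in\Q^\times$ with
\[
(s+2)(s+3)=x^3(s-6).
\]
The discriminant of this quadratic equation in $s$ is a square, so
\[
w^2=x^6-34x^3+1=(x^3+1)^2-36x^3
\]
for some $w\in\Q$. If $x\ne-1$, then
\[
(X,Y)=\Big(\frac{-36x}{(x+1)^2},\ \frac{36w}{(x+1)^3}\Big)
\]
is a rational point on $Y^2=X^3+(3X+36)^2$ with $X\ne0$, and there is no such point. Hence $x=-1$ and $s\in\{0,-6\}$. The corresponding $j$-invariants are $0$ and $54000$, which are CM. This completes (b).

\medskip
\noindent$\bullet$ \emph{Genus $3$.} In (c) we have $s+2=u^3$ for some $u\in\Q^\times$. Modulo squares, $\Delta_E$ is $u(u^3-8)$ and $\Delta_{E''}$ is $u^3+1$. So a counterexample gives a rational solution of
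\[
-3w^2=u(u^3+1)(u^3-8),\qquad w\ne0 .
\]
Put $v=u-2/u$. Dividing by $u^4$ gives $-3(w/u^2)^2=v^3+6v-7$. Therefore
\[
(X,Y)=\Big(\frac{1-v}{3},\ \frac{w}{3u^2}\Big)
\]
lies on $Y^2=X^3-X^2+X$. Since $Y\ne0$, we have $X=1$ and $v=-2$. But $u^2+2u-2=0$ has no rational root. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{thm:23} and Theorem \ref{thm:large}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:23}]
Suppose that $S_2$ and $S_3$ are non-empty and disjoint. We define a subgroup $H\subseteq G$ and a non-empty set $T\subseteq S_2$ in each of two cases. The case depends only on the isogeny class of $E$.

\medskip
\noindent$\bullet$ \emph{Case I: $E$ has no $2$-isogeny.} Put $H=G_{\Q(\sqrt{\Delta_E})}$. The action on $E[2]$ gives a surjective homomorphism $\theta\colon H\to\F_3$. Let $T=\{\sigma\in H:\theta(\sigma)\ne0\}$, the set of elements of order $3$ on $E[2]$. Then $N_2$ is odd on $T$, so $T\subseteq S_2$. The set $T$ generates $H$.

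\medskip
\noindent$\bullet$ \emph{Case II: $E$ has a $2$-isogeny $E\to E''$.} Let $\varepsilon$ and $\varepsilon''$ be the characters of $\Q(\sqrt{\Delta_E})$ and $\Q(\sqrt{\Delta_{E''}})$, which are the $2$-division fields of the two curves. By Lemma \ref{lem:isog}(a) with $\ell=2$,
\[
S_2=\{\sigma\in G:\ \varepsilon(\sigma)=\varepsilon''(\sigma)=-1\}.
\]
Put $T=S_2$ and $H=\ker\varepsilon\cap\ker\varepsilon''$. Then $T$ is a coset of $H$, it is stable under multiplication by squares, and it generates $\ker(\varepsilon\varepsilon'')$.

\medskip
In both cases $[G:H]$ divides $4$, and our assumption gives
\begin{equation}\label{eq:bad}
9\mid N_3(\sigma)\qquad\text{for every }\sigma\in T.
\end{equation}

\medskip
\noindent\emph{Step 1: $E$ has a $3$-isogeny.} Otherwise, let $z$ be as in Lemma \ref{lem:sign}. In both cases $Tz=T$, so that lemma and \eqref{eq:bad} show that $\chi_3\equiv-1\pmod9$ on $T$. In Case I this is impossible because $T$ is closed under squaring. In Case II it is impossible because $\chi_3^2$ is non-trivial modulo $9$.

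\medskip
\noindent\emph{Step 2: some curve isogenous to $E$ has a cyclic $9$-isogeny.} Suppose not. We use the notation of Lemma \ref{lem:isog} with $\ell=3$. Then $\bar b$ and $\bar c$ are non-zero. Since $P\cap H$ has $2$-power index in $G$, restriction to $P\cap H$ does not change the image of a homomorphism from $P$ or $H$ to a $3$-group.

In Case I, the kernels of $\theta$, $\bar b$ and $\bar c$ on $P\cap H$ are three subgroups of index $3$. They have a common element, so they do not cover the group. An element outside all three lies in $T\cap S_3$ by Lemma \ref{lem:isog}(a). This contradicts \eqref{eq:bad}.

In Case II, Lemma \ref{lem:isog}(c) and Proposition \ref{prop:curves}(b) show that $\bar b$ and $\bar c$ are linearly independent. Take $\sigma\in T$ and replace it by its $2$-part, which is still in $T$. Then $\rho_3(\sigma)^2$ is a pro-$2$ element of the pro-$3$ group $\rho_3(P)$, so it is trivial. We may therefore choose the basis so that $\rho_3(\sigma)=\diag(\pm1,\pm1)$. Choose $\alpha,\beta\in P\cap H$ on which $(\bar b,\bar c)$ takes the values $(1,0)$ and $(0,1)$ respectively.
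\begin{itemize}
\item If $\rho_3(\sigma)=-I$, then $N_3(\sigma)=4$.
\item If $\rho_3(\sigma)=I$, then $N_3(\sigma\alpha\beta)\equiv-3\pmod9$.
\item If $\rho_3(\sigma)=\pm\diag(1,-1)$, put $\gamma=\alpha\beta\alpha^{-1}\beta^{-1}$, so that $\bar b(\gamma)=\bar c(\gamma)=0$. Matrix multiplication gives
\[
a(\gamma)\,a(\beta\alpha)\equiv a(\alpha\beta)\equiv a(\beta\alpha)+3\pmod9 .
\]
Hence $a(\gamma)\equiv4\pmod 9$, and $d(\gamma)\equiv7\pmod9$ because $\det\rho_3(\gamma)=1$. So $N_3(\sigma\gamma)$ is congruent modulo $9$ to $(1-4)(1+7)$ or to $(1+4)(1-7)$. Neither is divisible by $9$.
\end{itemize}
Each possibility contradicts \eqref{eq:bad}.

\medskip
\noindent\emph{Step 3: the isogeny characters.} We may now assume that $E$ itself has a cyclic $9$-isogeny. Let $\lambda,\lambda'\colon G\to(\Z/9\Z)^\times$ be the diagonal characters of the action on $E[9]$. Then
\[
N_3\equiv(1-\lambda)(1-\lambda')\pmod 9,\qquad \lambda\lambda'\equiv\chi_3\pmod9 .
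\]
By \eqref{eq:bad}, at each $\sigma\in T$ at least one of $\lambda,\lambda'$ is $1$ modulo $3$. We claim the following, and likewise with $\lambda$ and $\lambda'$ exchanged:
\begin{equation}\label{eq:claim}
\text{if }\big(\lambda(\sigma),\lambda'(\sigma)\big)\equiv(1,-1)\!\!\pmod3\text{ for some }\sigma\in T,\text{ then }\lambda^2=1.
\end{equation}
Indeed, \eqref{eq:bad} gives $\lambda(\sigma\gamma^2)=1$ whenever $\sigma\gamma^2\in T$. In particular $\lambda(\sigma)=1$, so $\lambda^2(\gamma)=1$ for all such $\gamma$. In Case II every $\gamma\in G$ qualifies. In Case I every $\gamma\in H$ with $\theta(\gamma)\ne\theta(\sigma)$ qualifies, and these elements generate $H$. As $\lambda^2$ has order dividing $3$ and $[G:H]\le2$, the claim follows.

Suppose that $\chi_3\equiv1\pmod3$ on $T$. Then $\sqrt{-3}$ is fixed by the group that $T$ generates. So $-3\Delta_E$ is a square in Case I, and $-3\Delta_E\Delta_{E''}$ is a square in Case II. This contradicts Proposition \ref{prop:curves}(a) and (c).

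Therefore \eqref{eq:claim} applies, and after exchanging the names of the characters if necessary we have $\lambda^2=1$. Thus $\lambda$ takes values in $\{\pm1\}$. Since $\lambda\lambda'$ has order $6$, the character $\lambda'^2$ has order $3$.

In Case II, the quadratic twist of $E$ by $\lambda$ has $9\mid N_3$ and $2\mid N_2$ on all of $G$. So $18$ divides the orders of almost all its reductions. This contradicts Theorem \ref{thm:known}(a) and (b).

\medskip
\noindent\emph{Step 4: end of Case I.} Since $\lambda'^2\ne1$, the exchanged form of \eqref{eq:claim} shows that $\lambda=1$ on $T$, and hence on $H$. But $\lambda$ is not trivial, because $S_3\ne\emptyset$. So $\Gal(K_2/\Q)\simeq\mathfrak S_3$, and $\lambda=-1$ exactly on the elements of order $2$ on $E[2]$.

Suppose that such an element $\sigma$ lies in $S_2$. The group $\Gal(K_4/\Q)$ is an extension of $\mathfrak S_3$ by a $2$-group, so it has no quotient of order $3$. Hence there is $\gamma\in G_{K_4}$ with $\lambda'(\gamma)\ne1$. Both $\sigma$ and $\sigma\gamma$ lie in $S_2$ and have $\lambda=-1$. One of them has $\lambda'\ne1$, and so lies in $S_3$, a contradiction.

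Thus $4\mid N_2(\sigma)$ for every $\sigma$ of order $2$ on $E[2]$. Fix such a $\sigma$, put $g=\rho_2(\sigma)$, and let $n$ be the nilpotent matrix $I-g$ modulo $2$. Note that $\adj(n)g=n$ in $M_2(\F_2)$. For $\gamma\in G_{K_2}$ write $\rho_2(\gamma)=I+2A$. By \eqref{eq:det},
\begin{equation}\label{eq:mod4}
N_2(\sigma\gamma)\equiv N_2(\sigma)+2\tr(nA)\pmod4 .
\end{equation}
So $\tr(nA)=0$ for each of the three non-zero nilpotent matrices $n\in M_2(\F_2)$. Their sum is $I$. Hence $\tr A$ is even and $\chi_2(\gamma)\equiv1\pmod4$. This holds for all $\gamma\in G_{K_2}$, so $i\in K_2$, and $-\Delta_E$ is a square. This contradicts Proposition \ref{prop:curves}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Write $M=M_\ell$. By Lemma \ref{lem:scalar}, we are done as soon as we find an element of $S(\ell-1)$ that is not unipotent modulo $\ell$. In particular, an element with $\chi_\ell\not\equiv1\pmod\ell$ is enough.

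Take $\sigma\in S(\ell-1)$. We may assume that it is unipotent modulo $\ell$. Then $\rho_\ell(\sigma)$ is a pro-$\ell$ element. By \eqref{eq:part} we may replace $\sigma$ by $\sigma\sigma_\ell^{-1}$, so that $\rho_\ell(\sigma)=I$. Since $\sigma G_{K_M}\subseteq S(\ell-1)$, we may also assume that
\begin{equation}\label{eq:unip}
\text{every element of }G_{K_M}\text{ is unipotent modulo }\ell .
\end{equation}
Then $\zeta_\ell\in K_M$. So, with $\tau$ as in Remark \ref{rem:inertia}, the order of $\tau$ on $E[M]$ is divisible by $\ell-1$. There are three cases.

\medskip
\noindent$\bullet$ \emph{Potentially multiplicative reduction at $\ell$, and $\ell-1$ has an odd prime factor $q$.} The element $\tau_q$ acts as $I+A_q$ on $T_qE$, and trivially on $T_{q'}E$ for the other primes $q'<\ell$. Since $\det A_q=0$, identity \eqref{eq:det} gives
\[
N_q(\sigma\tau_q)+N_q(\sigma\tau_q^{-1})=2N_q(\sigma)\not\equiv0\pmod{q^2}.
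\]
So one of $\sigma\tau_q^{\pm1}$ lies in $S(\ell-1)$. Both have $\chi_\ell\not\equiv1\pmod\ell$, because $q\mid\ell-1$.

\medskip
\noindent$\bullet$ \emph{Potentially multiplicative reduction at $\ell$, and $\ell-1$ is a power of $2$.} Put $\gamma=\tau_2^2$. It acts as $I+2A_2$ on $T_2E$, and trivially on $T_qE$ for odd $q<\ell$. Hence $\gamma^2$ is trivial on $E[M]$. It follows that $\ell=5$, that $A_2\not\equiv0\pmod2$, and that $\chi_5(\gamma)\equiv-1\pmod5$. So it is enough to arrange that $\sigma\gamma\in S_2$.

This is clear if $N_2(\sigma)$ is odd. Otherwise $\sigma$ has order $2$ on $E[2]$, as does $\tau$. In any subgroup of $\mathfrak S_3$ all involutions are conjugate. So, after replacing $\tau$ by a conjugate, $A_2$ reduces to $n=I-\bar\rho_2(\sigma)$. The identity \eqref{eq:mod4} then gives $N_2(\sigma\gamma)\equiv N_2(\sigma)\pmod4$, since $n^2=0$.

\medskip
\noindent$\bullet$ \emph{Potentially good reduction at $\ell$.} Here $\ell-1$ divides $e$, so $(\ell,e)$ is $(5,4)$ or $(7,6)$. We first show that $E$ has an $\ell$-isogeny. By \eqref{eq:unip}, $\bar\rho_\ell(G_{K_M})$ is a normal $\ell$-subgroup of $\bar\rho_\ell(G)$. If it is non-trivial, its fixed line is stable. If it is trivial, then $K_\ell\subseteq K_M$. In that case, since $\tau^{e/2}$ acts as $-I$ on $E[M]$, the matrix $\bar\rho_\ell(\tau^{e/2})$ is a central involution of $\bar\rho_\ell(G)$ with determinant $-1$. Its eigenlines are stable.

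We can now apply Lemma \ref{lem:isog}. Suppose that $\bar b$ and $\bar c$ are both non-zero. A group is not a union of two proper subgroups, so there is $\gamma\in P$ with $\bar b(\gamma)\bar c(\gamma)\ne0$. Then $\sigma\gamma_\ell\in S(\ell)$ by Lemma \ref{lem:isog}(a) and \eqref{eq:part}.

Otherwise the isogeny class contains a cyclic $\ell^2$-isogeny. By Theorem \ref{thm:known}(c), we then have $\ell=5$, and $E$ has no isogeny of degree $2$ or $3$. The field $F=\Q(\sqrt{\Delta_E},\sqrt{-3})$ contains neither $K_2$ nor $\zeta_5$. So some $\sigma'\in G_F$ acts non-trivially on both, and it has order $3$ on $E[2]$. Let $z$ be as in Lemma \ref{lem:sign}. Then $\sigma'$ and $\sigma'z$ both lie in $S_2$ and have $\chi_5\not\equiv1\pmod5$. One of them lies in $S_3$, because $\chi_3(\sigma')\equiv1\pmod3$. This element lies in $S(4)$ and is not unipotent modulo $5$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:final}

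\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (i). If (iii) fails, then $C(E,3)=0$, because rational torsion injects into almost all reductions. So (i) implies (iii).

Now assume (iii). By Theorem \ref{thm:known}(a), the sets $S_2$ and $S_3$ are non-empty. We bound $C(E)$ below by an absolute constant in each of three cases.

\medskip
\noindent$\bullet$ \emph{$E$ is non-CM.} By Theorems \ref{thm:23} and \ref{thm:large}, the set $S(37)$ is non-empty. Therefore
\[
\vol S(37)\ge c_1:=1/\#\GL_2(\Z/M_{41}\Z).
\]
Let $\ell>37$. We use Theorem \ref{thm:known}(e) to make two estimates.

First, in each coset of $G_{K_{M_\ell}}$, the proportion of elements that are unipotent modulo $\ell$ is at most $6/(\ell-1)$. Indeed, if $\bar\rho_\ell$ is surjective, then by \eqref{eq:part} the group $\bar\rho_\ell(G_{K_{M_\ell}})$ contains all elements of order $\ell$, and hence $\SL_2(\F_\ell)$. The proportion is then at most $\ell^2/\#\SL_2(\F_\ell)\le1/(\ell-1)$. If instead the image is the normalizer of a non-split Cartan subgroup, then its elements with eigenvalues in $\F_\ell$ have eigenvalue ratio $\pm1$. By Remark \ref{rem:inertia}, the reduction at $\ell$ is potentially good and $\tau^e\in G_{K_{M_\ell}}$. So $\chi_\ell$ takes at least $(\ell-1)/6$ values modulo $\ell$ on $G_{K_{M_\ell}}$, which gives the bound. Combining it with Lemma \ref{lem:scalar}, we obtain
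\begin{equation}\label{eq:cond}
\vol S(\ell)\ge\Big(1-\frac7{\ell-1}\Big)\vol S(\ell-1).
\end{equation}

Second, $\bar\rho_\ell(G)$ contains all scalars. The prime-to-$\ell$ part of any lift of a scalar is again a scalar, so $\rho_\ell(G)\supseteq\Z_\ell^\times$ by Theorem \ref{thm:known}(d). A matrix over $\F_\ell$ has at most two scalar multiples with eigenvalue $1$. By Lemma \ref{lem:scalar}, the non-unipotent elements outside $S_\ell$ therefore have measure at most $2/(\ell(\ell-1))$. The unipotent elements have measure $\ell^2/\#\GL_2(\F_\ell)$ or $1/(2(\ell^2-1))$, according to the image. Hence
\begin{equation}\label{eq:tail}
\vol(G\smallsetminus S_\ell)\le\frac3{(\ell-1)^2}.
\end{equation}

From \eqref{eq:cond} and \eqref{eq:tail} we get, for every $y>37$,
\[
C(E)\ge c_1\prod_{37<\ell\le y}\Big(1-\frac7{\ell-1}\Big)-\sum_{\ell>y}\frac3{(\ell-1)^2}.
\]
The right-hand side does not depend on $E$. Its first term is $\gg(\log y)^{-7}$ by Mertens' theorem, and its second is $O(1/y)$. So it is positive for an effectively computable value of $y$.

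\medskip
\noindent$\bullet$ \emph{$E$ has CM by an order in a field $F\ne\Q(i)$.} An element $\sigma\notin G_F$ has trace $0$ on every Tate module, so $N_\ell(\sigma)=1+\chi_\ell(\sigma)$. Thus $C(E)$ is at least the measure of the set of $u\in\widehat\Z^\times=\Gal(\Q^{\rm ab}/\Q)$ that act non-trivially on $F$ and satisfy $u\not\equiv-1\pmod{\ell^2}$ for all $\ell$.

There are eight possible fields $F$. For $F=\Q(\sqrt{-2})$ impose $u\equiv5\pmod8$. For $F=\Q(\sqrt{-q})$, with $q\equiv3\pmod4$ prime, impose $u\equiv q-1\pmod{q^2}$. This makes $u$ non-trivial on $F$ and satisfies the condition at the ramified prime. Each other prime $\ell$ independently removes a proportion $1/(\ell(\ell-1))$. So the measure is positive, and it depends only on $F$.

\medskip
\noindent$\bullet$ \emph{$E$ has CM by an order in $\Q(i)$.} After an isogeny, the order is $\OO=\Z[i]$. For $\sigma\notin G_{\Q(i)}$ we have $N_2(\sigma)=1+\chi_2(\sigma)\equiv0\pmod4$, so $S_2\subseteq G_{\Q(i)}$. Also $\vol S_2\ge1/\#\GL_2(\Z/4\Z)=1/96$.

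Put $\OO_\ell=\OO\otimes\Z_\ell$, and let $U\subseteq\prod_\ell\OO_\ell^\times$ be the image of $G_{\Q(i)}$. If $\sigma$ maps to $(\pi_\ell)_\ell$, then $N_\ell(\sigma)$ is the norm of $1-\pi_\ell$. For odd $\ell$, let $\delta_\ell$ be the proportion of $\pi_\ell\in\OO_\ell^\times$ for which this norm is divisible by $\ell^2$. If $\ell$ is inert, then $\delta_\ell=1/(\ell^2-1)$, and in particular $\delta_3=1/8$. If $\ell$ is split, then
\[
\delta_\ell\le\frac1{(\ell-1)^2}+\frac2{\ell(\ell-1)}\le\frac3{(\ell-1)^2}.
\]

By Theorem \ref{thm:known}(f), the group $V_\ell=U\cap\OO_\ell^\times$ has index at most $4$ in $\OO_\ell^\times$. The image of $S_2$ in $U$ is a union of cosets of $\prod_{\ell\ne2}V_\ell$. On each coset the conditions at the odd primes are independent, and the one at $\ell$ fails with probability at most $4\delta_\ell$. Therefore
\[
C(E)\ge\frac1{96}\cdot\frac12\prod_{\ell\ge5}\Big(1-\frac{12}{(\ell-1)^2}\Big)>0 .\qedhere
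\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The hypothesis gives $C(E,\max L)=0$, so $C(E)=0$. By Theorem \ref{thm:main}, some curve isogenous to $E$ has a rational torsion subgroup of order divisible by $4$ or by $9$. That order divides $\#E(\F_p)$ for all but finitely many $p$.
\end{proof}

\section*{Appendix: Table}

Each row of Table \ref{tab} describes one of the curves in Section \ref{sec:fiber}. The first two columns give the degree of the cyclic isogeny and the condition on discriminants, where $E'$ is the $3$-isogenous curve and $E''$ the $2$-isogenous curve. The third gives the genus. The remaining columns give the elliptic curve to which it maps, its Cremona label, and all its affine rational points. These five elliptic curves have rank $0$, and their Mordell--Weil groups are taken from \cite[Table 1]{Cr}.

\begin{table}[ht]
\scriptsize
\begin{tabular}{|c|c|c|c|c|c|}
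\hline
Degree & Condition & Genus & Elliptic curve & Label & Affine rational points\\
\hline
$9$ & $-\Delta_E$ a square & $1$ & $Y^2=X^3+27$ & \texttt{144a3} & $(-3,0)$\\
\hline
$9$ & $-3\Delta_E$ a square & $1$ & $Y^2=X^3+1$ & \texttt{36a1} & $(-1,0),(0,\pm1),(2,\pm3)$\\
\hline
$3$ & $\Delta_E\Delta_{E'}$ a cube & $1$ & $Y^2+Y=X^3$ & \texttt{27a3} & $(0,0),(0,-1)$\\
\hline
$6$ & $\Delta_E/\Delta_{E'}$ a cube & $2$ & $Y^2=X^3+(3X+36)^2$ & \texttt{54a1} & $(0,\pm36)$\\
\hline
$18$ & $-3\Delta_E\Delta_{E''}$ a square & $3$ & $Y^2=X^3-X^2+X$ & \texttt{24a4} & $(0,0),(1,\pm1)$\\
\hline
\end{tabular}
\medskip
\caption{The five modular curves and their quotients of rank $0$}\label{tab}
\end{table}

\end{document}
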